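\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\adj}{\mathcal J}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Excess}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the criteria for adjoint ideals in two-dimensional regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyry, Nakamura and Ojala determined when a power of a complete ideal in a two-dimensional regular local ring is an adjoint ideal. Their criteria involve divisibility, excesses, and the Gorenstein property of the blowup. We give a short proof of all three in their original generality. It assumes no structure theorem for complete ideals, and rests on the vanishing of $H^1(X,\Oh_X)$ for a composition of point blowups.
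\end{abstract}

\section{Introduction}

On a smooth surface every complete (that is, integrally closed) ideal is locally a multiplier ideal, provided that fractional exponents are allowed. This was shown by Lipman and Watanabe \cite{LW} and by Favre and Jonsson \cite{FJ}, and extended to log terminal surfaces by Tucker \cite{T}. The multiplier ideals with exponent one, which are Lipman's adjoint ideals $\adj(I)$ \cite{L3}, form a smaller class. It was described by Hyry, Nakamura and Ojala \cite{HNO}.

Our aim is to simplify the proof of their description. Let $J$ be a complete ideal of finite colength in a two-dimensional regular local ring. The main theorem of \cite{HNO}, Theorem~\ref{main} below, states that $J^n$ is an adjoint exactly when $\adj(J)$ divides $J^{n+1}$, and that this can be read off from the excesses of $J$. We also prove its companion, Theorem~\ref{gor}, which gives a criterion in terms of the blowup $Y$ of $J$.

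The original proof of Theorem~\ref{main} is a computation within the Zariski--Lipman theory. It uses Lipman's existence theorem for ideals with prescribed point basis \cite[Theorem (2.1)]{L2}, the fact that a point basis determines a complete ideal, Zariski's product theorem, cancellation, and the point basis of an adjoint. It also replaces the unknown ideal first by a primary one, and then by one with the same base points as $J$. The original proof of Theorem~\ref{gor} adds the rationality of the singularities of $Y$, the behaviour of canonical sheaves under their resolution, and the theory of complete ideal sheaves on $Y$ from \cite[\S\S6--7]{L1}.

We assume none of these results. On a surface $X$ obtained by point blowups, $H^1$ vanishes for every globally generated coherent sheaf. Lemma~\ref{key} draws two consequences from this in a few lines. Each implication of Theorem~\ref{main} then comes from one identity between invertible sheaves, and the unknown ideal is used just as it is given. Theorem~\ref{gor} follows from the normality of $Y$ and the inequality $a(a+1)\ge0$ for integers $a$.

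Several ingredients come from earlier work. The sheaf $J^n\omega_X^{-1}$, around which we organize the proof, occurs in \cite[Remark 1]{HNO}, where a reformulation of the theorem is sketched after it has been proved. The assertions of Lemma~\ref{key} are due to Lipman \cite[Theorem (12.1) and \S7]{L1}, and the proof of part (b) follows his. The proof of part (a) applies the positivity of the Euler characteristic, familiar from Artin \cite{A}, to the entire base scheme, so that fixed curves and isolated base points are excluded together. This shortcut may be known to specialists. For primary ideals, Lemma~\ref{adjoint} and its proof are Lipman's \cite[(3.1.1)]{L3}. What we add is the direct passage from these two lemmas to both theorems. Two examples close the paper.

Throughout, $(A,\fkm)$ is a two-dimensional regular local ring with fraction field $K$. No assumption is made on the characteristic or the residue field. We write $\overline I$ for the integral closure of an ideal $I$ and $R_A(I)$ for its Rees algebra. The notation $I\mid I'$ means that $I'=HI$ for some ideal $H$ of $A$.

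\section{Preliminaries}

We collect the definitions and the basic formulas for point blowups. Invertible sheaves on birational models of $A$ are viewed inside the constant sheaf $K$, and $\Gamma$ denotes global sections.

\medskip\noindent
{\bf (2.1)}\quad
A \emph{point} is a two-dimensional regular local ring $B$ with $A\subset B\subset K$. These are the local rings of the closed points that arise from $\Spec A$ by repeatedly blowing up closed points. For points $B\subset C$, let $[C:B]$ be the degree of the residue field extension. We write $B\prec C$, and call $C$ \emph{proximate} to $B$, if $B\subsetneq C$ and $C$ lies in the valuation ring of the order valuation $\ord_B$. Equivalently, $C$ lies on the strict transform of the curve created by blowing up $B$.

For a nonzero ideal $I$ of $A$, put $r_B(I)=\ord_B\bigl(\gcd(IB)^{-1}IB\bigr)$. This number is positive exactly when $IB$ is not principal. Such points $B$ are the \emph{base points} of $I$. They form a finite set $\Supp I$ (see \cite[(3.1)]{L3}). The \emph{excess} of $I$ at $B$ is
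$$\Exc_B(I)=r_B(I)-\sum_{B\prec C}[C:B]\,r_C(I).$$

\medskip\noindent
{\bf (2.2)}\quad
A \emph{constellation} is a finite set $S$ of points which, together with any $C$, contains all points $B\subset C$. Each set $\Supp I$ is a constellation. Blowing up the points of $S$ in an order compatible with inclusion gives a regular scheme $X=X_S$. The map $X\to\Spec A$ is projective, and is an isomorphism away from $\fkm$. For $B\in S$, let $E_B$ and $E_B^*$ be the strict and total transforms on $X$ of the curve created by blowing up $B$. The curve $E_B$ is a projective line over the residue field of $B$.

The closed points of $X$ are the minimal points outside $S$. Hence $I\Oh_X$ is invertible if and only if $\Supp I\subset S$. In that case
\begin{equation}\tag{F1}\label{ideal}
I\Oh_X=\gcd(I)\,\Oh_X\Bigl(-\sum_{B\in S}r_B(I)E_B^*\Bigr),
\qquad \Gamma(I\Oh_X)=\overline I.
\end{equation}
The first formula records that blowing up $B$ splits off the new curve $r_B(I)$ times. The second is the valuative description of integral closure, since $X$ is normal and proper over $A$.

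\medskip\noindent
{\bf (2.3)}\quad
Let $Y$ be a normal scheme, proper and birational over $A$. Its canonical sheaf $\omega_Y\subset K$ is the dual of the relative Jacobian ideal. It is therefore reflexive, and its formation is local on $Y$. It is a dualizing sheaf \cite[p.~206, (2.3)]{LS}. As normal surfaces are Cohen--Macaulay, $Y$ is Gorenstein if and only if $\omega_Y$ is invertible.

The Jacobian ideal of one point blowup is the ideal of its exceptional curve. On $X=X_S$ the chain rule thus gives
\begin{equation}\tag{F2}\label{canonical}
\omega_X=\Oh_X\Bigl(\sum_{B\in S}E_B^*\Bigr).
\end{equation}
The \emph{adjoint} of $I\ne0$ is the ideal $\adj(I)=\Gamma(I\omega_X)$, where $S$ is any constellation containing $\Supp I$. The choice of $S$ does not matter \cite[(1.3.1)]{L3}. We put $\adj(0)=0$.

\medskip\noindent
{\bf (2.4)}\quad
For an invertible sheaf $L$ on $X=X_S$, let $L\cdot E_B$ be the degree over $A/\fkm$ of $L|_{E_B}$. We call $L$ \emph{nef} if $L\cdot E_B\ge0$ for all $B\in S$. A globally generated invertible sheaf is nef. The usual rules for point blowups are
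$$E_B=E_B^*-\sum_{C\in S,\ B\prec C}E_C^*,\qquad
E_B^*\cdot E_C^*=\begin{cases}-[B:A]&\text{if }B=C,\\ 0&\text{otherwise.}\end{cases}$$
In particular, the $E_B^*$ are a basis of the group of exceptional divisors. Put
$$d_B(S)=\sum_{C\in S,\ B\prec C}[C:B].$$
For $B\in S$ and $\Supp I\subset S$, formulas \eqref{ideal} and \eqref{canonical} give
\begin{equation}\tag{F3}\label{degree}
I\Oh_X\cdot E_B=[B:A]\Exc_B(I),\qquad
\omega_X\cdot E_B=[B:A]\bigl(d_B(S)-1\bigr).
\end{equation}

\medskip\noindent
{\bf (2.5)}\quad
We use two facts about a coherent sheaf $\F$ on $X=X_S$. The first is that
\begin{equation}\tag{F4}\label{vanishing}
H^1(X,\F)=0\quad\text{if $\F$ is globally generated.}
\end{equation}
Indeed, let $B$ be a point with regular parameters $x,y$. The structure sheaf of its blowup has no first cohomology, because $B[x/y]+B[y/x]=B[x/y,y/x]$. The Leray spectral sequence then gives $H^1(X,\Oh_X)=0$. The vanishing passes to quotients of $\Oh_X^{\oplus m}$, since $H^2$ of a coherent sheaf is zero when the fibres have dimension at most one \cite[III, Corollary 11.2]{H}.

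For the second, suppose that $\F$ is supported on the closed fibre, and put $\chi=h^0-h^1$, where $h^i$ is the length of $H^i$ over $A$. Then
\begin{equation}\tag{F5}\label{RR}
\chi(L\otimes\F)\ge\chi(\F)\quad\text{if $L$ is nef.}
\end{equation}
Indeed, the difference of the two sides is additive in $\F$. Now $\F$ has a finite filtration in which each quotient either has finite support or is an invertible sheaf on some $E_B$. For these the difference is $0$ and $L\cdot E_B$, respectively.

\section{Main results}

We begin with the two consequences of \eqref{vanishing} mentioned in the introduction.

\begin{lemma}\label{key}
Let $L$ and $M$ be nef invertible sheaves on $X=X_S$. Then
\begin{enumerate}
\item[\rm(a)] $L$ is globally generated;
\item[\rm(b)] $\Gamma(L)\Gamma(M)=\Gamma(LM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W$ be the base scheme of $L$, so that the sequence
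$$0\longrightarrow\Gamma(L)\Oh_X\longrightarrow L\longrightarrow L|_W\longrightarrow0$$
is exact. Since $X\to\Spec A$ is an isomorphism away from $\fkm$, the scheme $W$ is supported on the closed fibre. The first two sheaves have the same global sections, and $H^1$ of the first vanishes by \eqref{vanishing}. Hence $h^0(L|_W)=0$. By \eqref{RR} and \eqref{vanishing},
$$0\ge\chi(L|_W)\ge\chi(\Oh_W)=h^0(\Oh_W).$$
So $W$ is empty.

(b) By (a), generators of $\Gamma(L)$ give an exact sequence $0\to\F\to\Oh_X^{\oplus m}\to L\to0$. It remains exact on global sections, and $H^1(X,\Oh_X)=0$, so $H^1(X,\F)=0$. As $M$ is globally generated, $\F\otimes M$ is a quotient of a finite sum of copies of $\F$. Thus $H^1(X,\F\otimes M)=0$, and $\Gamma(M)^{\oplus m}\to\Gamma(LM)$ is onto.
\end{proof}

In the next lemma the ideal need be neither complete nor $\fkm$-primary.

\begin{lemma}\label{adjoint}
Let $H$ be a nonzero ideal of $A$, and put $T=\Supp H$ and $Z=X_T$. Then $\adj(H)\Oh_Z=H\omega_Z$.
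\end{lemma}

\begin{proof}
By Lemma~\ref{key}(a) and \eqref{degree}, it suffices to show that $\Exc_B(H)+d_B(T)\ge1$ for $B\in T$. Both summands are nonnegative integers, the first because $H\Oh_Z$ is globally generated. If $d_B(T)=0$, then $\Exc_B(H)=r_B(H)\ge1$.
\end{proof}

These two lemmas suffice for the main theorem.

\begin{theorem}[{\cite[Theorem 1]{HNO}}]\label{main}
For a complete $\fkm$-primary ideal $J$ and an integer $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $J^n$ is the adjoint of an ideal of $A$;
\item[$(2)$] $\adj(J)\mid J^{n+1}$;
\item[$(3)$] every $B\in\Supp J$ satisfies
$$n\Exc_B(J)+1\ge\sum_{C\in\Supp J,\ B\prec C}[C:B].$$
\end{enumerate}
When they hold, exactly one complete $\fkm$-primary ideal $I$ satisfies $\adj(I)=J^n$ and $\Supp I=\Supp J$, namely $I=J^{n+1}:\adj(J)$.
\end{theorem}

\begin{proof}
Put
$$S=\Supp J,\qquad X=X_S,\qquad L=J^n\omega_X^{-1}\subset J\Oh_X,\qquad I=\Gamma(L).$$
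Since $J=\Gamma(J\Oh_X)$, Lemma~\ref{key}(b) gives $J^m=\Gamma(J^m\Oh_X)$ for all $m\ge1$. Lemma~\ref{adjoint} gives $\adj(J)\Oh_X=J\omega_X$.

$(1)\Rightarrow(3)$: Let $J^n=\adj(H)$, and put $T=\Supp H$ and $Z=X_T$. By Lemma~\ref{adjoint},
\begin{equation}\tag{$*$}\label{star}
J^n\omega_Z^{-1}=H\Oh_Z.
\end{equation}
Thus $J\Oh_Z$ is invertible, so $S\subset T$. The sheaf \eqref{star} is nef, and therefore \eqref{degree} gives $n\Exc_B(J)+1\ge d_B(T)\ge d_B(S)$ for $B\in S$.

$(3)\Rightarrow(2)$: By \eqref{degree}, condition (3) says that $L$ is nef. Lemma~\ref{key}(b) then gives
$$I\adj(J)=\Gamma(L)\Gamma(J\omega_X)=\Gamma(J^{n+1}\Oh_X)=J^{n+1}.$$

$(2)\Rightarrow(1)$: If $H\adj(J)=J^{n+1}$, then $HJ\omega_X=J^{n+1}\Oh_X$. So $H\Oh_X=L$ is invertible, and $\adj(H)=\Gamma(L\omega_X)=J^n$.

Assume now that the conditions hold. We have just seen that $I\adj(J)=J^{n+1}$, and hence that $I\Oh_X=L$ and $\adj(I)=J^n$. The ideal $I$ is $\fkm$-primary because $J^{n+1}\subset I\subset J$. By \eqref{ideal} and \eqref{canonical} it is complete, and $r_B(I)=nr_B(J)+1>0$ for $B\in S$. As $I\Oh_X$ is invertible, $\Supp I=S$. If $H$ is any complete ideal with support $S$ and adjoint $J^n$, then \eqref{star} gives $H=\Gamma(H\Oh_X)=\Gamma(L)=I$. Finally, $a\adj(J)\subset J^{n+1}$ implies $aJ\omega_X\subset J^{n+1}\Oh_X$, that is, $a\in I$. Hence $I=J^{n+1}:\adj(J)$.
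\end{proof}

The proof also describes $I$ without reference to its support.

\begin{corollary}\label{largest}
If $J^n$ is an adjoint, then $J^{n+1}:\adj(J)$ is the largest ideal with adjoint $J^n$.
\end{corollary}

\begin{proof}
Let $\adj(H)=J^n$, and keep the notation above. By \eqref{canonical} we have $\omega_Z^{-1}\subset\omega_X^{-1}\Oh_Z$. So \eqref{star} gives $H\subset\Gamma(I\Oh_Z)=I$.
\end{proof}

We turn to the blowup of $J$.

\begin{theorem}[{\cite[Theorem 2]{HNO}}]\label{gor}
With $J$ and $n$ as in Theorem~\ref{main}, put $Y=\Proj R_A(J)$. Then $J^n$ is an adjoint if and only if $Y$ is Gorenstein and $J^n\omega_Y^{-1}$ is globally generated.
\end{theorem}

\begin{proof}
We keep $S$, $X$, $L$ and $I$. Each power $J^m=\Gamma(J^m\Oh_X)$ is complete, so $Y$ is normal. The natural map $f\colon X\to Y$ is therefore an isomorphism over the complement $U$ of finitely many closed points. By Lemma~\ref{adjoint}, the sheaf $\adj(J)\Oh_Y$ agrees on $U$ with the reflexive sheaf $J\omega_Y$. Hence
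\begin{equation}\tag{$**$}\label{onY}
\adj(J)\Oh_Y\subset J\omega_Y,\quad\text{with equality if $\adj(J)\Oh_Y$ is invertible.}
\end{equation}

Suppose that $J^n$ is an adjoint. The product of $I\Oh_Y$ and $\adj(J)\Oh_Y$ is the invertible sheaf $J^{n+1}\Oh_Y$, so both factors are invertible. By \eqref{onY}, $\omega_Y$ is invertible and $J^n\omega_Y^{-1}=I\Oh_Y$, as required.

Conversely, suppose that $\omega_Y$ is invertible and $J^n\omega_Y^{-1}$ is globally generated. Write $f^*\omega_Y=\omega_X(N)$, where $N=\sum_{B\in S}a_BE_B^*$ is supported on the curves contracted by $f$. Pulling back \eqref{onY} gives $J\omega_X\subset J\omega_X(N)$, so $N\ge0$. As $f^*\omega_Y$ is trivial on each contracted curve,
$$0=\omega_X(N)\cdot N=-\sum_{B\in S}[B:A]\,a_B(a_B+1).$$
Each integer $a_B$ is therefore $0$ or $-1$, so $N\le0$. Thus $N=0$, and $L=f^*(J^n\omega_Y^{-1})$ is nef. This is condition (3) of Theorem~\ref{main}.
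\end{proof}

\section{Examples}

Let $\fkm=(x,y)$ and $P=(x^2,xy^2,y^3)=\overline{(x^2,y^3)}$. The base points of $P$ form a chain $A=A_0\subset A_1\subset A_2$ with trivial residue field extensions, in which $A_2$ is proximate to both of its predecessors. Put $S=\Supp P$ and $X=X_S$. Along the chain, the numbers $r_B(P)$ are $(2,1,1)$, the excesses are $(0,0,1)$, and the numbers $d_B(S)$ are $(2,1,0)$.

\begin{example}
For every $n$ we have $P^n\omega_X^{-1}\cdot E_A=-1$, so no power of $P$ is an adjoint. The ideal $J=\fkm P$ has the same base points, with excesses $(1,0,1)$. Now $J\omega_X^{-1}$ has degrees $(0,0,2)$, and so $J$ is an adjoint. Indeed, $J\omega_X^{-1}=P^2\Oh_X$ and $J\omega_X=\fkm^2\Oh_X$. Thus $J=\adj(P^2)$, and the factorization in Theorem~\ref{main} is $J^2=P^2\cdot\fkm^2$.
\end{example}

\begin{example}
Since $P\omega_X=\fkm\Oh_X$, we have $\adj(P)=\fkm=\adj(\fkm^2)$. So the condition on the support cannot be dropped from the uniqueness statement of Theorem~\ref{main}. In accordance with Corollary~\ref{largest}, $P\subset\fkm^2$.
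\end{example}

\end{document}
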